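\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Idem}{Idem}
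\DeclareMathOperator{\Ind}{Ind}
\newcommand{\catex}{\mathrm{Cat}^{\mathrm{ex}}_\infty}
\newcommand{\uloc}{\mathcal{U}_{\mathrm{loc}}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Grayson's theorem for stable $\infty$--categories]{A short proof of Grayson's theorem for stable $\infty$--categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Kasprowski and Winges that binary acyclic complexes in a stable $\infty$--category model the loop object of its localizing motive.
We also split this loop object off the complexes of length three, and we reprove that algebraic $K$--theory commutes with infinite products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Grayson \cite{Grayson} showed that the $K$--theory of an exact category can be looped by passing to binary acyclic complexes and discarding the diagonal ones.
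Kasprowski and Winges \cite{KW} carried this over to a small stable $\infty$--category $\cC$, with filtered objects in the role of complexes.
They define categories $F^q\cC$ and $B^q\cC$ of acyclic and binary acyclic complexes, and a diagonal functor $\Delta$ between them.
For a localizing invariant $E$, which need not preserve filtered colimits, put
\[ \Gamma^E\cC := \cofib\big( E(\Delta) \colon E(F^q\cC) \to E(B^q\cC) \big). \]
The definitions are recalled in Sections~\ref{sec:localizing} and~\ref{sec:model}, where we prove the following.

\begin{thm}\label{thm:main}
For every localizing invariant $E$ and every small stable $\infty$--category $\cC$ there is an equivalence $\Gamma^E\cC \simeq \Omega E(\cC)$, natural in $\cC$ and $E$.
\end{thm}

For the universal invariant $\uloc$ of \cite{BGT}, this is the main theorem \cite[Theorem~1.1]{KW}.
The original proof passes through complexes which are acyclic on one side only, and identifies a Verdier quotient by means of Heller's criterion and a cofinality argument.
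The extension to arbitrary $E$ is due to Ramzi, Sosnilo and Winges \cite[Appendix~A]{RSW}.
They use a geometric presentation of the construction, which they attribute to Efimov, together with the weighted $\mathbb{A}^1$--invariance of Annala, Hoyois and Iwasa.

We compare two exact sequences
\[ F^q\cC \to F\cC \to \cC \qquad\text{and}\qquad B^q\cC \to B\cC \to \cC\times\cC, \]
whose middle terms have the same localizing invariants.
This outline is what the geometric viewpoint suggests, as the sequences describe the removal of the origin from a line and from two crossing lines, and we do not claim it as new.
Our contribution is that both of its inputs can be read off from the definitions.
Exactness holds because a morphism between binary complexes in disjoint degrees is just a pair of morphisms of filtered objects.
The middle terms are compared by a single cofiber sequence of endofunctors.
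The proof needs no geometry, no homotopy invariance theorem, no $\Ind$--completions and no formula for mapping spaces in a Verdier quotient.
It uses no result of \cite{KW} or \cite{RSW}.

Let $\Gamma^E_r\cC$ be the variant of $\Gamma^E\cC$ formed from complexes of length at most $r$, that is, with graded pieces in degrees $0,\dots,r-1$.
The observation about disjoint degrees also yields the next result, which is proved in Section~\ref{sec:short}.

\begin{thm}\label{thm:short}
For every localizing invariant $E$ and every $r \geq 3$, the map $\Gamma^E_r\cC \to \Gamma^E\cC$ has a section which is natural in $\cC$.
\end{thm}

This sharpens \cite[Theorem~1.2]{KW}, which treats $\pi_0$ of non-connective $K$--theory $\bfK$ and gives surjectivity for $r=5$ and a section for $r=7$.
For the $K$--groups of exact categories, complexes with three terms are known to suffice by work of Nenashev \cite{Nenashev}, Kasprowski--K\"ock--Winges \cite{KKW} and K\"ock \cite{Koeck}.

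Kasprowski and Winges shortened complexes in order to prove the following analog \cite[Theorem~1.3]{KW} of a theorem of Carlsson \cite{Carlsson}.
In Section~\ref{sec:products} we deduce it from Theorem~\ref{thm:main} without any shortening.

\begin{thm}\label{thm:products}
The comparison map $\bfK(\prod_{i\in I}\cC_i) \to \prod_{i\in I}\bfK(\cC_i)$ is an equivalence for any set-indexed family of small stable $\infty$--categories $\cC_i$, and so is the comparison map for the connective cover of $\bfK$.
\end{thm}

\section{Localizing invariants of stable \texorpdfstring{$\infty$}{infinity}--categories}\label{sec:localizing}

We write $\catex$ for the $\infty$--category of small stable $\infty$--categories and exact functors, $\Idem$ for idempotent completion, and $\map$ for mapping spectra.
The \emph{kernel} of an exact functor is the full subcategory of objects which it sends to zero.
A functor is \emph{dense} if every object of its target is a retract of an object in its image.

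For a full stable subcategory $\cA\subseteq\cB$, the Verdier quotient $\cB/\cA$ is the localization at the morphisms with cofiber in $\cA$.
It is stable, and $\cB\to\cB/\cA$ is essentially surjective and is the universal exact functor vanishing on $\cA$ \cite[Theorem~I.3.3]{NS}.

\begin{defn}
A sequence $\cA\to\cB\to\cD$ in $\catex$ is \emph{exact} if the first functor is fully faithful, the composite is zero, and $\cB/\cA\to\cD$ is fully faithful and dense.
A \emph{localizing invariant} is a functor $E\colon\catex\to\cM$ to a stable $\infty$--category which sends $0$ to $0$ and exact sequences to cofiber sequences.
\end{defn}

Both $\uloc$ and $\bfK$ are examples \cite[Sections~8 and~9]{BGT}.
A localizing invariant inverts dense fully faithful functors and preserves finite products.
It also satisfies \emph{additivity}: a cofiber sequence $f'\to f\to f''$ of exact functors $\cA\to\cB$ gives
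\begin{equation}\label{eq:additivity}
E(f)\simeq E(f')+E(f'').
\end{equation}
Recall that this follows from the split exact sequence $\cB\to\mathcal{E}(\cB)\to\cB$, where $\mathcal{E}(\cB)$ is the category of cofiber sequences in $\cB$.

We will recognize exact sequences by the following criterion.
The step from fullness to faithfulness is a standard trick, found for example in Rickard's proof of \cite[Theorem~2.1]{Rickard}.

\begin{lem}\label{lem:roof}
Let $p\colon\cB\to\cD$ be a dense exact functor.
Suppose that for all $X,Y\in\cB$ and $f\colon pX\to pY$ there are morphisms
\[ X\xleftarrow{\ s\ }X'\xrightarrow{\ g\ }Y \]
in $\cB$ such that $p(s)$ is an equivalence and $p(g)\simeq f\circ p(s)$.
Then $\ker p\to\cB\to\cD$ is exact.
\end{lem}
\begin{proof}
The induced functor $\bar p\colon\cB/\ker p\to\cD$ is dense.
It kills only zero objects, so it is conservative.
It is full on homotopy categories, since $f\simeq\bar p(gs^{-1})$.

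Let $h\colon X\to Y$ be a morphism in $\cB/\ker p$ with $\bar p(h)\simeq 0$, and let $j\colon\fib(h)\to X$ be its fiber.
Then $\bar p(j)$ has a section, which by fullness is of the form $\bar p(t)$.
By conservativity $jt$ is an equivalence, so $hjt\simeq 0$ forces $h\simeq 0$.
Thus $\bar p$ is bijective on $\pi_0$ of all mapping spectra.
Suspending the objects gives the same for every $\pi_n$.
\end{proof}

\section{The Grayson construction}\label{sec:model}

Fix $\cC\in\catex$ and a localizing invariant $E$.

\begin{defn}
Let $F\cC\subseteq\Fun(\bbN,\cC)$ be the full subcategory of \emph{complexes}, that is, of sequences $X_0\to X_1\to\cdots$ which are eventually constant and satisfy $X_0\simeq 0$.
Let
\[ \pi\colon F\cC\to\cC \qquad\text{and}\qquad \gr\colon F\cC\to G\cC:=\bigoplus_{\bbN}\cC \]
be the colimit functor and the functor with components $\gr_iX=\cofib(X_i\to X_{i+1})$.
The category of \emph{binary complexes} is the pullback
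\[ B\cC:=F\cC\times_{G\cC}F\cC. \]
We denote its projections by $\top$ and $\bot$, and the diagonal by $\Delta\colon F\cC\to B\cC$.
Put
\[ p:=(\pi\top,\pi\bot)\colon B\cC\to\cC\times\cC,\qquad F^q\cC:=\ker\pi,\qquad B^q\cC:=\ker p. \]
\end{defn}

All of this is functorial in $\cC$.
In \cite{KW}, the objects of $F\cC$ carry a choice of all subquotients; this gives equivalent categories by \cite[Lemma~1.2.2.4]{HA}.

A binary complex consists of two complexes and an equivalence between their graded objects, so it has a single graded object.
We say that a complex or binary complex \emph{lives in} a set of degrees if its graded object vanishes in all other degrees.
The functor $\gr_k$ restricts to an equivalence from the complexes living in degree $k$ to $\cC$.
Its inverse $\iota_k$ is given by $(\iota_kc)_i=0$ for $i\leq k$ and $(\iota_kc)_i=c$ for $i>k$.

\begin{lem}\label{lem:disjoint}
If $X\in B\cC$ lives in degrees $\geq r$ and $Y\in B\cC$ lives in degrees $<r$, then $p$ induces an equivalence
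\[ \map(X,Y)\xrightarrow{\ \simeq\ }\map(pX,pY). \]
The same holds for $F\cC$ and $\pi$.
\end{lem}
\begin{proof}
First let $X,Y\in F\cC$.
Since $X_i\simeq 0$ for $i<r$, the functor $X$ is left Kan extended from $\bbN_{\geq r}$.
On $\bbN_{\geq r}$, the functor $Y$ is constant with value $\pi Y$.
Hence
\[ \map(X,Y)\simeq\map(X|_{\bbN_{\geq r}},Y|_{\bbN_{\geq r}})\simeq\map(\pi X,\pi Y). \]
For binary complexes we have
\[ \map(X,Y)\simeq\map(\top X,\top Y)\times_{\map(\gr X,\gr Y)}\map(\bot X,\bot Y). \]
The spectrum $\map(\gr X,\gr Y)$ vanishes because the degrees are disjoint, so the claim follows from the first case.
\end{proof}

\begin{prop}\label{prop:exact}
The sequences $F^q\cC\to F\cC\xrightarrow{\pi}\cC$ and $B^q\cC\to B\cC\xrightarrow{p}\cC\times\cC$ are exact.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:roof}.
The functor $p$ is dense since $(c,d)$ is a retract of $p\Delta\iota_0(c\oplus d)\simeq(c\oplus d,c\oplus d)$.

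Given $X,Y\in B\cC$ and $f\colon pX\to pY$, choose $r$ such that $X$ and $Y$ live in degrees $<r$.
Form $X'$ by prepending $r$ zeros to both sequences of $X$.
Then $X'$ lives in degrees $\geq r$, and there is an equivalence $a\colon pX'\to pX$.
By Lemma~\ref{lem:disjoint}, the morphisms $a$ and $fa$ lift to morphisms $s\colon X'\to X$ and $g\colon X'\to Y$, as required.

The same argument applies to $\pi$, which is dense because $\pi\iota_0\simeq\id$.
\end{proof}

The second input is a locally finite Eilenberg swindle.

\begin{prop}\label{prop:swindle}
The map $E(\Delta)\colon E(F\cC)\to E(B\cC)$ is an equivalence.
\end{prop}
\begin{proof}
Since $\top\Delta\simeq\id$, it suffices to find a right inverse of $E(\Delta)$.

The formula $(t_kX)_i:=\cofib(X_{\min(i,k)}\to X_i)$ defines a sequence
\[ \id\simeq t_0\to t_1\to t_2\to\cdots \]
of exact endofunctors of $F\cC$.
The sequence $(\gr_it_kX)_{k}$ is constant with value $\gr_iX$ for $k\leq i$ and is zero for $k>i$, so it is functorially determined by $\gr_iX$.
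In other words, $\gr$ intertwines $(t_k)_k$ with the sequence of endofunctors of $G\cC$ which delete the components of degree $<k$.
We therefore obtain such a sequence on the pullback $B\cC$, which we again denote by $(t_k)_k$.

The functor $l_k:=\fib(t_k\to t_{k+1})\colon B\cC\to B\cC$ takes values in the binary complexes living in degree $k$.
These form the pullback of two equivalences $\gr_k$, so $\Delta\top$ is equivalent to the identity on them.
Hence $l_k\simeq\Delta\top l_k$.

For each $X$, only finitely many $t_kX$ and $l_kX$ are non-zero.
Thus $L:=\bigoplus_{k\geq 0}l_k$ and $T:=\bigoplus_{k\geq 1}t_k$ are exact endofunctors of $B\cC$, and $L\simeq\Delta\top L$.
The sum of the cofiber sequences $l_k\to t_k\to t_{k+1}$ over $k\geq 0$ is a cofiber sequence
\[ L\to\id\oplus\, T\to T. \]
By \eqref{eq:additivity} we have $\id+E(T)\simeq E(L)+E(T)$, and so $\id\simeq E(L)\simeq E(\Delta)E(\top L)$.
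\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:exact} gives a map of cofiber sequences
\[\begin{tikzcd}
E(F^q\cC)\ar[r]\ar[d,"E(\Delta)"'] & E(F\cC)\ar[r,"E(\pi)"]\ar[d,"E(\Delta)"] & E(\cC)\ar[d,"\mathrm{diag}"] \\
E(B^q\cC)\ar[r] & E(B\cC)\ar[r,"E(p)"] & E(\cC)\oplus E(\cC)
\end{tikzcd}\]
which is natural in $\cC$ and $E$.
The cofiber of the left vertical map is $\Gamma^E\cC$, and that of the middle one is zero by Proposition~\ref{prop:swindle}.
The inclusion of the first summand identifies $E(\cC)$ with the cofiber of the right one.
So, writing $\partial$ for the boundary map of the lower row, the composite
\begin{equation}\label{eq:equivalence}
\Omega E(\cC)\xrightarrow{(\id,0)}\Omega E(\cC\times\cC)\xrightarrow{\ \partial\ }E(B^q\cC)\longrightarrow\Gamma^E\cC
\end{equation}
is a natural equivalence.
\end{proof}

The factorization \eqref{eq:equivalence} also shows the following.

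\begin{cor}\label{cor:retract}
The object $\Omega E(\cC)$ is a retract of $E(B^q\cC)$, naturally in $\cC$ and $E$.\qed
\end{cor}

\section{Binary complexes of length three}\label{sec:short}

A subscript $r$ on $F^q$, $B^q$ or $B$ denotes the full subcategory of objects living in degrees $<r$.
We set $\Gamma^E_r\cC:=\cofib(E(F^q_r\cC)\to E(B^q_r\cC))$, as in \cite[Section~4]{KW}.
Put $Q\cC:=\Idem(B_3\cC/B^q_3\cC)$, and let $\bar p\colon Q\cC\to\Idem(\cC\times\cC)$ be induced by $p$.
To prove Theorem~\ref{thm:short}, we lift the first map of \eqref{eq:equivalence} along $\bar p$.
We begin with the category $\Sp^\omega$ of finite spectra.

\begin{lem}\label{lem:idempotent}
There is an object $P\in Q(\Sp^\omega)$ with $\bar p(P)\simeq(\bbS,0)$.
\end{lem}
\begin{proof}
Let $I_k:=\Delta\iota_k\bbS\in B_3(\Sp^\omega)$ for $k=0,1,2$.
For $k>l$, Lemma~\ref{lem:disjoint} shows that $p$ identifies $\pi_0\map(I_k,I_l)$ with $\bbZ\times\bbZ$, and composition corresponds to multiplication.
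Let $u\colon I_1\to I_0$ and $v\colon I_2\to I_1$ correspond to $(1,1)$, and let $x\colon I_1\to I_0$ and $y\colon I_2\to I_1$ correspond to $(1,0)$.
Then $xv=uy=xy$ in $\pi_0\map(I_2,I_0)$.

The cofibers of $u$ and $v$ lie in $B^q_3(\Sp^\omega)$, so $u$ and $v$ become invertible in $Q(\Sp^\omega)$.
In the homotopy category of $Q(\Sp^\omega)$, the endomorphism $e:=xu^{-1}$ of $I_0$ satisfies
\[ e^2uv=xu^{-1}xv=xy=xv=euv, \]
so it is idempotent.
The homotopy category of an idempotent complete stable $\infty$--category is idempotent complete \cite[Lemma~1.2.4.6]{HA}.
Since $\bar p(e)=(1,0)$, we can take $P$ to be the image of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
It suffices to treat $r=3$.
Every stable $\infty$--category is tensored over $\Sp^\omega$, naturally in exact functors.
Tensoring degreewise gives a biexact functor $B_3(\Sp^\omega)\times\cC\to B_3\cC$ which is natural in $\cC$ and compatible with $p$.
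In particular, it sends $B^q_3(\Sp^\omega)\times\cC$ into $B^q_3\cC$.
By the universal properties of the Verdier quotient and of $\Idem$, it induces a natural biexact functor $Q(\Sp^\omega)\times\cC\to Q\cC$.
Inserting $P$ from Lemma~\ref{lem:idempotent}, we obtain a natural exact functor $\sigma\colon\cC\to Q\cC$ with $\bar p\sigma\simeq(\id,0)$.

The exact sequence $B^q_3\cC\to B_3\cC\to Q\cC$ maps to $B^q\cC\to B\cC\to\Idem(\cC\times\cC)$, so we have a natural commutative diagram
\[\begin{tikzcd}
\Omega E(\cC)\ar[r,"\sigma"]\ar[d,equal] & \Omega E(Q\cC)\ar[r,"\partial"]\ar[d,"\bar p"] & E(B^q_3\cC)\ar[r]\ar[d] & \Gamma^E_3\cC\ar[d] \\
\Omega E(\cC)\ar[r,"{(\id,0)}"] & \Omega E(\cC\times\cC)\ar[r,"\partial"] & E(B^q\cC)\ar[r] & \Gamma^E\cC.
\end{tikzcd}\]
The lower row is the equivalence \eqref{eq:equivalence}.
Its inverse, followed by the upper row, is the desired section.
\end{proof}

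\section{Infinite products}\label{sec:products}

Fix a set $I$.
The functor $\cC\mapsto\bfK(\cC^I)$ need not preserve filtered colimits, but it is a localizing invariant in our sense.
We can therefore reduce Theorem~\ref{thm:products} to a statement about $K_0$.

\begin{lem}\label{lem:power}
The functor $\cC\mapsto\bfK(\cC^I)$ is a localizing invariant.
\end{lem}
\begin{proof}
Let $\cA\to\cB\xrightarrow{q}\cD$ be exact.
The homotopy category of $\cB/\cA$ is the classical Verdier quotient, by \cite[Theorem~I.3.3]{NS}.
So its morphisms are fractions $gs^{-1}$ with $\cofib(s)\in\cA$, and the objects of $\cB$ which become zero in it are the retracts of objects of $\cA$.
Hence $q$ satisfies the hypotheses of Lemma~\ref{lem:roof}, and $\cA\to\ker q$ is dense and fully faithful.
These properties can be checked one coordinate at a time, so they pass to $q^I$ and to $\cA^I\to\ker(q^I)$.
The claim follows from Lemma~\ref{lem:roof}.
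\end{proof}

The next lemma is proved as in \cite{KW}, by a form of Heller's criterion \cite{Heller}.

\begin{lem}\label{lem:k0}
The map $\pi_0\bfK(\cC^I)\to(\pi_0\bfK(\cC))^I$ is bijective for all $\cC\in\catex$.
\end{lem}
\begin{proof}
The inclusion $\cC^I\subseteq\Idem(\cC)^I$ is dense, so we may assume that $\cC$, and hence $\cC^I$, is idempotent complete.
Then $\pi_0\bfK$ is the Grothendieck group $K_0$ \cite[Section~9]{BGT}.
Every element of $K_0$ is the class of an object, which gives surjectivity.

For injectivity, we claim that $[X]=0$ if and only if there are cofiber sequences $M'\to M\to M''$ and $N'\to N\to N''$ with
\[ X\oplus M'\oplus M''\oplus N\simeq M\oplus N'\oplus N''. \]
Such data clearly imply $[X]=0$.
Conversely, if $[X]=0$, then $X$ is a difference of two sums of defining relations in the free abelian group on equivalence classes of objects.
Moving the negative terms to the other side and taking direct sums yields the data.
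Data of this kind in each coordinate assemble to such data in $\cC^I$.
\end{proof}

\begin{prop}\label{prop:pi0}
Let $\theta\colon E\to E'$ be a natural transformation of localizing invariants with values in spectra.
If $\pi_0\theta_\cC$ is bijective for all $\cC$, then $\theta$ is an equivalence.
\end{prop}
\begin{proof}
Suppose that $\pi_n\theta_\cC$ is bijective for all $\cC$.
By Corollary~\ref{cor:retract}, $\pi_{n+1}\theta_\cC$ is a retract of $\pi_n\theta_{B^q\cC}$, so it is bijective.

Next, embed $\cC$ in the essentially small stable $\infty$--category $\cD:=\Ind(\cC)^{\aleph_1}$, which has countable coproducts.
Applying \eqref{eq:additivity} to $\bigoplus_\bbN\id\simeq\id\oplus\bigoplus_\bbN\id$ shows that $E(\cD)$ and $E'(\cD)$ vanish.
Hence $\pi_{n-1}\theta_\cC\cong\pi_n\theta_{\cD/\cC}$ is bijective as well.
The claim follows by induction in both directions from $n=0$.
\end{proof}

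\begin{proof}[Proof of Theorem~\ref{thm:products}]
By Lemma~\ref{lem:power}, the comparison map $\bfK(\cC^I)\to\bfK(\cC)^I$ is a transformation of localizing invariants.
It is an equivalence by Lemma~\ref{lem:k0} and Proposition~\ref{prop:pi0}.
This settles constant families.
An arbitrary family $(\cC_i)_{i\in I}$ is a retract of the constant family with value $\prod_{j\in I}\cC_j$, so its comparison map is a retract of an equivalence.
The statement about connective covers follows because homotopy groups commute with products of spectra.
\end{proof}

\end{document}
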